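\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Diff}{\mathrm{Diff}(S^3)}
\newcommand{\Fib}{\mathrm{Fib}(S^3)}
\newcommand{\Hopf}{\mathrm{Hopf}(S^3)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title[Straightening the fibrations of $S^3$]{Straightening the Fibrations of the Three-Sphere\\ by Simple Closed Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of DeTurck, Fang, Gluck, Lichtenfelz, Merling, Wang and Yang that the space of smooth circle fibrations of the three-sphere is homotopy equivalent to its subspace of Hopf fibrations. That subspace is $S^2\sqcup S^2$ for oriented fibers and $\R P^2\sqcup\R P^2$ for unoriented ones.

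Each fibration determines a holomorphic line bundle of degree one over a Riemann sphere. Two independent sections of this bundle give a diffeomorphism which carries the fibration to a Hopf fibration. Applying Hatcher's theorem to this diffeomorphism, we write down a deformation retraction in one formula, with no slice theorem and no infinite-dimensional fiber bundles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The complex lines through the origin of $\C^2$ cut the unit sphere $S^3$ into parallel great circles. This is the Hopf fibration $H$. Its images under the orthogonal group $O(4)$ are also called Hopf fibrations, and they form a space $\Hopf$ consisting of two two-spheres, one for each handedness.

What happens to this space when the fibers are allowed to move more freely? Gluck and Warner \cite{GW} showed that its homotopy type is unchanged if we admit all fibrations by great circles. In 2025, DeTurck, Fang, Gluck, Lichtenfelz, Merling, Wang and Yang \cite{DFG} reached the same conclusion for the space $\Fib$ of all smooth fibrations by oriented simple closed curves, and for its unoriented version. Our purpose is to give a simpler proof of their main theorem, in the following form.

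\begin{introthm}\label{thmA}
The space of smooth fibrations of $S^3$ by simple closed curves, oriented or unoriented, strongly deformation retracts to its subspace of Hopf fibrations. It is therefore homotopy equivalent to $S^2\sqcup S^2$ in the oriented case and to $\R P^2\sqcup \R P^2$ in the unoriented case.
\end{introthm}

The proof in \cite{DFG} constructs a local slice, by convex minimization, to show that $\Diff\to\Fib$ is a bundle of Fr\'echet manifolds. A second bundle, together with Smale's theorem on $\mathrm{Diff}(S^2)$ \cite{Smale}, identifies the weak homotopy type of the fiber. Hatcher's theorem $\Diff\simeq O(4)$ \cite{Hatcher} and the Five Lemma then give a weak equivalence, which a theorem of Palais \cite{Palais} turns into a homotopy equivalence.

We keep Hatcher's theorem and replace everything else by one global construction. Write $-F$ for the fibration $F$ with its fibers reversed.

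\begin{introthm}\label{thmB}
There is a continuous map $\Fib\to\Diff$, $F\mapsto\sigma_F$, such that
\begin{enumerate}
\item $\sigma_F(F)$ is a Hopf fibration for every $F$;
\item $\sigma_F=\id$ if $F$ is already a Hopf fibration;
\item $\sigma_{-F}=\sigma_F$.
\end{enumerate}
\end{introthm}

The idea is that the coordinates $z_1,z_2$ on $S^3\subset\C^2$ are the holomorphic sections of a line bundle of degree one over the base of $H$. Every fibration $F$ has such a line bundle, and so has its own pair of coordinates, in which it becomes $H$. We find these coordinates in Section~\ref{sec:straight}, using the classification of line bundles on the Riemann sphere. We show in Section~\ref{sec:cont} that they vary continuously, using the basic estimate for elliptic operators. These two textbook facts are all that we add to Hatcher's theorem.

With Theorem~\ref{thmB} in place, let $r_t$ deform $\Diff$ into $O(4)$ while fixing the identity. The deformation retraction of Theorem~\ref{thmA}, for both kinds of fibers, is
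\[
F_t=r_t(\sigma_F)^{-1}\big(\sigma_F(F)\big).
\]

We end with a supplement, not needed for Theorem~\ref{thmA}, which shows that any proof must either quote Hatcher's theorem or reprove it.

\begin{introthm}\label{thmC}
Without using Hatcher's theorem, one has a homotopy equivalence
\[
\Fib\simeq \big(O(4)\backslash\Diff\big)\times\Hopf ,
\]
and Theorem~\ref{thmA} implies that $O(4)\subset\Diff$ is a homotopy equivalence.
\end{introthm}

\noindent\textbf{Closely related results.}
The bundle structure of $\Diff\to\Fib$ was first obtained, for general fibered manifolds, by Hong, Kalliongis, McCullough and Rubinstein \cite{HKMR}, using Riemannian centers of mass. Fang \cite{Fang} develops the two-bundle method in general, and obtains deformation retractions to the Hopf fibrations for $S^3$ and the lens spaces $L(e,1)$. Wang and Yang \cite{WY} treat $S^1\times S^2$. The paper \cite{DFG} also describes the Fr\'echet manifold structure and the homeomorphism type of $\Fib$; we neither use nor reprove those results.

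Our argument borrows two ideas. Earle and Eells \cite{EE} reproved Smale's theorem by uniformizing a varying conformal structure on $S^2$, and complex analysis takes the place of Smale's theorem here in the same way. Mapping a circle-invariant CR three-manifold into complex Euclidean space by holomorphic sections of the associated line bundles is familiar in CR geometry; see Epstein \cite{Epstein}, Lempert \cite{Lempert} and Bland \cite{Bland}. What we contribute is the use of this map to straighten all fibrations at once.

\medskip
\noindent\textbf{Conventions.}
Smooth means $C^\infty$. Spaces of maps and tensor fields carry the $C^\infty$ topology, in which $\Diff$ is a metrizable topological group. The round metric is $g_0$, and the fibers of $H$ are the oriented circles $t\mapsto e^{it}x$. We fix no orientation of $S^3$.

\section{Preliminaries}

We recall the topology of the moduli space, and then state the three results that we quote.

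\subsection{The moduli space}

A \emph{fibration} is the partition of $S^3$ into the fibers of a smooth locally trivial bundle $S^3\to B$ with fiber a circle. It is \emph{oriented} if its fibers are given continuously varying orientations. Since $S^3$ is simply connected, every fibration has exactly two orientations.

Proposition~\ref{prop:straight} below, which involves no topology on $\Fib$, shows that the map
\begin{equation}\label{eq:proj}
\Diff\to\Fib,\qquad f\mapsto f(H),
\end{equation}
is onto. As in \cite{DFG}, we give $\Fib$ the quotient topology. The space of unoriented fibrations is the further quotient $\Fib/\pm$. The map \eqref{eq:proj} is the projection of a topological group to a coset space, so it is open, and the action of $\Diff$ on $\Fib$ is continuous. A map out of $\Fib$ is continuous if its composition with \eqref{eq:proj} is sequentially continuous.

\subsection{Results from the literature}

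\begin{theorem}[Hatcher \cite{Hatcher}]\label{hatcher}
The inclusion $O(4)\subset\Diff$ is a homotopy equivalence.
\end{theorem}

\begin{prop}[Line bundles on the Riemann sphere]\label{linebundle}
Let $B$ be a two-sphere with an almost complex structure $J$, and let $L\to B$ be a complex line bundle of degree one with a connection $\nabla$. The sections $u$ with $\nabla_{Jv}u=i\nabla_vu$ for all $v\in TB$ form a complex vector space of dimension two. The members $u_1,u_2$ of any basis have no common zero, and $[u_1:u_2]\colon B\to\C P^1$ is a diffeomorphism.
\end{prop}

This collects the following classical facts \cite{Chern, Forster}. Isothermal coordinates make $B$ a Riemann surface, which has genus zero and so is isomorphic to $\C P^1$. If $\theta$ is the connection form in a local frame $s$ and we solve $\bar\partial w=-\theta^{0,1}$ locally, then the local solutions $u$ are the holomorphic multiples of $e^ws$. So $L$ is a holomorphic line bundle whose holomorphic sections are the solutions. Having degree one, it is $\mathcal O(1)$, whose sections are the linear forms in the homogeneous coordinates. No dependence on parameters is being quoted here.

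\begin{prop}[Elliptic estimate, {\cite[Thm.~III.5.2]{LM}}]\label{elliptic}
Let $P$ be a second-order elliptic operator with smooth coefficients on a closed manifold, and let $\|\cdot\|_k$ be the Sobolev norm with $k$ derivatives in $L^2$. For each $k\ge0$ there is a constant $C_k$ such that all smooth $u$ satisfy
\[
\|u\|_{k+2}\le C_k\big(\|Pu\|_k+\|u\|_k\big).
\]
\end{prop}

\section{Holomorphic sections straighten every fibration}\label{sec:straight}

In this section we fix an oriented fibration $F$, with base $B$, and construct a diffeomorphism which carries it to $H$.

\subsection{The Cauchy--Riemann operator of a fibration}

The fibration and the round metric determine the following objects.

\begin{itemize}
\item \emph{A circle action.} Let $\ell(x)$ be the length of the fiber through $x$, a smooth function by local triviality. Let $X$ be the vector field positively tangent to the fibers with $|X|=\ell/2\pi$. Its flow $\varphi_t$ is a free action of $\R/2\pi\mathbb Z$, which makes $S^3\to B$ a principal circle bundle.
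\smallskip
\item \emph{An invariant metric and a connection form.} Put
\[
g=\frac1{2\pi}\int_0^{2\pi}\varphi_t^*g_0\,dt,\qquad \alpha=\frac{g(X,\cdot)}{g(X,X)}.
\]
\item \emph{A line bundle.} Let $L\to B$ be the associated complex line bundle whose sections are the functions $u\colon S^3\to\C$ with $u\circ\varphi_t=e^{it}u$, or equivalently $Xu=iu$. It has the connection $\nabla u=du-iu\alpha$, with curvature $-i\,d\alpha$.
\smallskip
\item \emph{An orientation.} Since $\pi_1(S^3)=0$, the homotopy sequence of $S^3\to B$ shows that $B$ is simply connected, hence a two-sphere, and that $\pi_2(B)\to\pi_1(S^1)$ is onto. So $L$ has degree $\pm1$. Orient $B$, and with it the planes $\ker\alpha$, so that the degree is $+1$. If $S^3$ is oriented by $X$ followed by $\ker\alpha$, this says that
\begin{equation}\label{eq:orient}
\int_{S^3}\alpha\wedge d\alpha=2\pi\int_Bd\alpha=4\pi^2 .
\end{equation}
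\item \emph{A complex structure.} Let $J$ be the endomorphism of $TS^3$ which kills $X$ and turns each plane $\ker\alpha$ through a positive right angle in the metric $g$. It is invariant under $\varphi_t$, so it descends to an almost complex structure on $B$.
\end{itemize}

We combine these into a first-order operator from complex functions on $S^3$ to complex one-forms, and name its kernel:
\begin{equation}\label{eq:D}
D_Fu=du\circ J-i\,du-u\alpha,\qquad V_F=\ker D_F .
\end{equation}

\begin{prop}\label{prop:straight}
The space $V_F$ has complex dimension two. For any basis $u=(u_1,u_2)$, the map $u\colon S^3\to\C^2$ has no zeros, and $h=u/|u|$ is a diffeomorphism of $S^3$ with $h(F)=H$.
\end{prop}

\begin{proof}
Evaluated on $X$, the equation $D_Fu=0$ reads $Xu=iu$, so that $u$ is a section of $L$. Evaluated on $v\in\ker\alpha$, it then reads $\nabla_{Jv}u=i\nabla_vu$. Thus $V_F$ is the space in Proposition~\ref{linebundle}. It has dimension two, and a basis has no common zero. The smooth map $h$ satisfies $h\circ\varphi_t=e^{it}h$, so it is a map of principal circle bundles from $S^3\to B$ to $S^3\to\C P^1$. It covers the diffeomorphism $[u_1:u_2]$, and is therefore a diffeomorphism.
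\end{proof}

\subsection{Straightenings}

Next we reduce the choice of basis to a choice of isometry.

\begin{defn}
A \emph{straightening} of $F$ is a diffeomorphism $h=u/|u|$, where the basis $u$ of $V_F$ is orthonormal in $L^2(S^3,g_0)$.
\end{defn}

\begin{lem}\label{lem:coset}
All straightenings $h$ of $F$ and of $-F$ lie in a single coset $O(4)h$. If $F$ is a Hopf fibration, this coset is $O(4)$ itself.
\end{lem}

\begin{proof}
Two orthonormal bases of $V_F$ differ by a matrix in $U(2)$, and then so do the two straightenings.

Reversing the fibers changes the signs of $X$ and $\alpha$ and leaves $g$ alone. It does not change the orientation of $S^3$ singled out by \eqref{eq:orient}, so it changes the sign of $J$. Hence $D_{-F}\bar u=-\overline{D_Fu}$, and $\bar h$ is a straightening of $-F$. Complex conjugation belongs to $O(4)$.

For $F=H$ we have $X(x)=ix$ and $g=g_0$. The planes $\ker\alpha$ are complex lines, on which $d\alpha(v,iv)=2|v|^2$, so $Jv=iv$ there. Thus $z_1,z_2\in V_H$. These functions are orthogonal and have equal norms, so the identity is a straightening of $H$. The construction uses only the fibration and the metric, so for $R\in O(4)$ the isometry $R^{-1}$ is a straightening of $R(H)$.
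\end{proof}

\section{A continuous straightening for \texorpdfstring{$\Fib$}{Fib(S3)}}\label{sec:cont}

We now let the fibration vary, and prove Theorem~\ref{thmB}.

\subsection{Convergence of straightenings}

\begin{lem}\label{lem:coeff}
The vector field $X$ and the coefficients of $D_F$ depend continuously on $F\in\Fib$.
\end{lem}

\begin{proof}
Write $F=f(H)$, and let $Y$ be the image under $f$ of the vector field $x\mapsto ix$. The formulas
\[
\ell(y)=\int_0^{2\pi}|Y|\big(f(e^{it}f^{-1}(y))\big)\,dt,\qquad X=\frac{\ell}{2\pi}\,\frac{Y}{|Y|}
\]
show that $X$ is continuous in $f$. So is its flow for $0\le t\le2\pi$, and so are $g$ and $\alpha$. For a fixed orientation of $S^3$, the integral of $\alpha\wedge d\alpha$ is continuous in $f$ and equals $\pm4\pi^2$. The orientation singled out by \eqref{eq:orient} is therefore locally constant, and $J$ is continuous too.
\end{proof}

\begin{prop}\label{prop:compact}
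Let $f_n\to f$ in $\Diff$, and let $h_n$ be a straightening of $F_n=f_n(H)$. Then a subsequence of $(h_n)$ converges in $\Diff$ to a straightening of $F=f(H)$.
\end{prop}

\begin{proof}
Put $P=D_F^*D_F$ and $P_n=D_{F_n}^*D_{F_n}$, with formal adjoints taken in the round metric. By \eqref{eq:D}, the principal symbol of $P$ at a real covector $\eta$ is
\[
|\eta\circ J-i\eta|^2=|\eta\circ J|^2+|\eta|^2 ,
\]
so $P$ is elliptic. By Lemma~\ref{lem:coeff}, the coefficients of $P_n$ converge smoothly to those of $P$.

Let $w_n\in V_{F_n}$ have $\|w_n\|_0=1$, and fix $k$. Since $P_nw_n=0$, Proposition~\ref{elliptic} gives
\[
\|w_n\|_{k+2}\le C_k\|(P-P_n)w_n\|_k+C_k\|w_n\|_k\le\tfrac12\|w_n\|_{k+2}+C_k\|w_n\|_k
\]
for all large $n$, and hence $\|w_n\|_{k+2}\le2C_k\|w_n\|_k$. By induction, $(w_n)$ is bounded in every Sobolev norm. By the Sobolev and Arzel\`a--Ascoli theorems, it has a smoothly convergent subsequence. The limit is killed by $D_F$.

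Apply this to both members of the orthonormal basis $u^{(n)}$ which defines $h_n$. Along a subsequence, $u^{(n)}$ converges smoothly to an orthonormal pair $u$ in $V_F$. By Proposition~\ref{prop:straight}, this pair is a basis and has no common zero. So $h_n=u^{(n)}/|u^{(n)}|$ converges smoothly to the straightening $u/|u|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

It remains to pick one element from the coset in Lemma~\ref{lem:coset}, which we do by the standard normalization at a point. The group $O(4)$ acts simply transitively on the orthonormal tangent frames of $S^3$. Fix one such frame $e$. For $f\in\Diff$, let $\rho(f)\in O(4)$ be the isometry which takes $e$ to the Gram--Schmidt orthonormalization of $df(e)$. Then $\rho$ is continuous, and
\[
\rho(\id)=\id,\qquad \rho(Rf)=R\rho(f)\quad\text{for }R\in O(4).
\]
Hence $\rho(f)^{-1}f$ depends only on the coset $O(4)f$. We define
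\[
\sigma_F=\rho(h)^{-1}h,\qquad\text{where $h$ is any straightening of $F$.}
\]
By Lemma~\ref{lem:coset}, this is well defined and has properties (2) and (3). Property (1) holds because $\sigma_F(F)=\rho(h)^{-1}(H)$. Finally, let $f_n\to f$. By Proposition~\ref{prop:compact}, every subsequence of $\sigma_{f_n(H)}$ has a further subsequence converging to $\sigma_{f(H)}$. So the whole sequence converges, and $\sigma$ is continuous. \qed

\section{The homotopy type of the moduli space}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Theorem~\ref{hatcher}, there is a homotopy $r_t\colon\Diff\to\Diff$ from the identity map $r_0$ to a map $r_1$ with values in $O(4)$. Replacing $r_t(f)$ by $r_t(f)\,r_t(\id)^{-1}$, we may assume that $r_t(\id)=\id$ for all $t$. Put
\[
F_t=r_t(\sigma_F)^{-1}\big(\sigma_F(F)\big).
\]
This is continuous in $(F,t)$, and $F_0=F$. By Theorem~\ref{thmB}(1), the fibration $F_1$ is an orthogonal image of a Hopf fibration, so it is a Hopf fibration. By (2), $F_t=F$ for all $t$ when $F$ is a Hopf fibration. So this is a strong deformation retraction of $\Fib$ to $\Hopf$. By (3), we have $(-F)_t=-(F_t)$, so it descends to a strong deformation retraction of $\Fib/\pm$ to $\Hopf/\pm$.

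We finish by identifying these subspaces. The map $F\mapsto X$ is injective, and is continuous by Lemma~\ref{lem:coeff}, so $\Fib$ is Hausdorff. The continuous bijection from the compact space $O(4)/U(2)$ to $\Hopf$ is therefore a homeomorphism. Now $O(4)/U(2)$ is the space of orthogonal complex structures on $\R^4$. These are the left and the right multiplications by unit imaginary quaternions, which form $S^2\sqcup S^2$. Reversing the fibers negates the complex structure, which is the antipodal map on each sphere. Hence $\Hopf/\pm$ is $\R P^2\sqcup\R P^2$.
\end{proof}

The same construction, with the metric allowed to vary, gives the supplement.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $N=\rho^{-1}(\id)$. Multiplication $O(4)\times N\to\Diff$ is a homeomorphism, so $N\cong O(4)\backslash\Diff$, and $\sigma$ takes values in $N$. Define
\begin{align*}
\Phi&\colon\Fib\to N\times\Hopf, & \Phi(F)&=\big(\sigma_F,\sigma_F(F)\big),\\
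\Psi&\colon N\times\Hopf\to\Fib, & \Psi(f,H')&=f^{-1}(H').
\end{align*}
Then $\Psi\Phi$ is the identity.

For the other composition, note that any Riemannian metric $m$ can replace $g_0$ in the definitions of $\ell$, $X$, $g$ and the $L^2$ inner product. Keeping the same $\rho$, we obtain $\sigma_{F,m}\in N$ which carries $F$ to a Hopf fibration. The proofs in Section~\ref{sec:cont}, applied to sequences $(f_n,m_n)\to(f,m)$, show that $\sigma_{F,m}$ is continuous in $(F,m)$. Given $(f,H')$, put $F=f^{-1}(H')$ and $m_s=(1-s)g_0+sf^*g_0$. The map $f$ is an isometry from $m_1$ to $g_0$ which takes $F$ to $H'$. By Lemma~\ref{lem:coset}, the straightenings of $F$ with respect to $m_1$ lie in $O(4)f$, so $\sigma_{F,m_1}=f$. Thus
\[
(f,H',s)\mapsto\big(\sigma_{F,m_s},\,\sigma_{F,m_s}(F)\big)
\]
is a homotopy from $\Phi\Psi$ to the identity, and $\Phi$ is a homotopy equivalence.

Now assume Theorem~\ref{thmA}. Since $\Phi(H')=(\id,H')$ for every Hopf fibration $H'$, the inclusion $\{\id\}\times\Hopf\subset N\times\Hopf$ is a homotopy equivalence. The projection $N\times\Hopf\to N$ is then null-homotopic, and restricting it to $N\times\{H\}$ shows that $N$ is contractible. Hence $O(4)\subset O(4)\times N\cong\Diff$ is a homotopy equivalence.
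\end{proof}

\begin{thebibliography}{HKMR12}

\bibitem[Bla94]{Bland}
J.~S. Bland, \emph{Contact geometry and CR structures on $S^3$}, Acta Math. \textbf{172} (1994), 1--49.

\bibitem[Che55]{Chern}
S.-S. Chern, \emph{An elementary proof of the existence of isothermal parameters on a surface}, Proc. Amer. Math. Soc. \textbf{6} (1955), 771--782.

\bibitem[DFG+25]{DFG}
D.~DeTurck, Z.~Fang, H.~Gluck, L.~Lichtenfelz, M.~Merling, Y.~Wang and J.~Yang, \emph{Homotopy type of the space of fibrations of the three-sphere by simple closed curves}, arXiv:2508.01185 (2025).

\bibitem[EE69]{EE}
C.~J. Earle and J.~Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. \textbf{3} (1969), 19--43.

\bibitem[Eps92]{Epstein}
C.~L. Epstein, \emph{CR-structures on three dimensional circle bundles}, Invent. Math. \textbf{109} (1992), 351--403.

\bibitem[Fan25]{Fang}
Z.~Fang, \emph{On topology of the infinite-dimensional space of fibrations}, arXiv:2508.14038 (2025).

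\bibitem[For81]{Forster}
O.~Forster, \emph{Lectures on Riemann Surfaces}, Graduate Texts in Mathematics 81, Springer, 1981.

\bibitem[GW83]{GW}
H.~Gluck and F.~W. Warner, \emph{Great circle fibrations of the three-sphere}, Duke Math. J. \textbf{50} (1983), 107--132.

\bibitem[Hat83]{Hatcher}
A.~E. Hatcher, \emph{A proof of the Smale conjecture, $\mathrm{Diff}(S^3)\simeq O(4)$}, Ann. of Math. (2) \textbf{117} (1983), 553--607.

\bibitem[HKMR12]{HKMR}
S.~Hong, J.~Kalliongis, D.~McCullough and J.~H. Rubinstein, \emph{Diffeomorphisms of Elliptic 3-Manifolds}, Lecture Notes in Mathematics 2055, Springer, 2012.

\bibitem[Lem92]{Lempert}
L.~Lempert, \emph{On three-dimensional Cauchy--Riemann manifolds}, J. Amer. Math. Soc. \textbf{5} (1992), 923--969.

\bibitem[LM89]{LM}
H.~B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.

\bibitem[Pal66]{Palais}
R.~S. Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology \textbf{5} (1966), 1--16.

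\bibitem[Sma59]{Smale}
S.~Smale, \emph{Diffeomorphisms of the 2-sphere}, Proc. Amer. Math. Soc. \textbf{10} (1959), 621--626.

\bibitem[WY24]{WY}
Y.~Wang and J.~Yang, \emph{On the homotopy type of the space of fiberings of $S^1\times S^2$ by simple closed curves}, arXiv:2404.08545 (2024).

\end{thebibliography}

\end{document}
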